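\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\comp}{\mathcal{C}}
\newcommand{\compb}{\mathcal{D}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}

\title{Inverse monoids and immersions of topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate an inverse monoid of loops with an arbitrary regular space $X$. Immersions of connected, locally path-connected spaces into $X$ are classified by the conjugacy classes of those closed inverse submonoids that satisfy a local condition. No cell structure and no local hypothesis on $X$ is needed. Immersions of Peano continua correspond exactly to the submonoids that are finitely generated at some scale, and every immersion of a compact manifold is determined by finitely many loops. We also describe the elements of the monoid as birooted immersed continua, which generalizes Munn's description of free inverse monoids. This answers two questions of Meakin and Szak\'acs.
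\end{abstract}

\maketitle

\section{Introduction}

A continuous map $f\colon Y\to X$ is a \emph{(topological) immersion} if it embeds some neighborhood of each point of $Y$. Smooth immersions of manifolds, covering maps, inclusions of subspaces and locally injective maps of finite complexes are all examples. In this paper we classify the immersions into an arbitrary regular space $X$, up to homeomorphism of the domain over $X$.

The model is the classification of covering maps by subgroups of the fundamental group. Along an immersion, a path has at most one lift with a given starting point, but it may have none. Loops therefore act on a fiber by partial injections, and groups give way to inverse monoids. Margolis and Meakin \cite{MM} used this to classify the graph immersions of Stallings \cite{St} by closed inverse submonoids of free inverse monoids; see also \cite{GM}. Meakin and Szak\'acs extended the classification to $2$-complexes \cite{MS1} and to finite-dimensional $\Delta$-complexes \cite{MS2}. In all of this work the base has a fixed cell structure, immersions must take cells onto cells, and the monoid has a presentation read off from the cells. The paper \cite{MS2} ends with two questions. Can immersions between more general topological spaces be classified in this way? And does the inverse category that replaces the fundamental groupoid have a description without generators and relations? We answer both.

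Two difficulties arise when the cells are taken away. First, the higher-dimensional cells were generators of the monoid, and recorded which pieces of the base lift. Second, Stallings folding breaks down: among the immersions along which a given path in the plane lifts, there need not be a universal one (Example \ref{earring}). We meet the first difficulty by using all continuous paths. Space-filling curves then do the work of the cells. We meet the second by introducing a \emph{scale}, that is, an open cover $\U$ of $X$. Besides the axioms of inverse categories we impose just one kind of relation: two paths in a member of $\U$ are equal if they have the same endpoints and the same image. This gives an inverse category $\IC_\U(X)$ with loop monoids $L_\U(X,x)$. Identifying two paths when they agree at every scale gives $\IC(X)$ and $L(X,x)$.

These objects are defined in Section 3, and Section 4 shows that folding works at each fixed scale. Section 5 contains the classification. Theorems \ref{main} and \ref{conjugate} match the connected immersions into $X$ with the conjugacy classes of \emph{locally spatial} closed inverse submonoids of $L(X,x)$. For compact domains this condition is replaced by an algebraic one: by Theorem \ref{compact}, the immersions of Peano continua correspond to the finitely generated closed inverse submonoids of the monoids $L_\U(X,x)$. Section 6 answers the second question. Theorem \ref{munn} identifies the morphisms of $\IC_\U(X)$ with birooted immersed Peano continua that are simply connected at scale $\U$, and Theorem \ref{delta} identifies those of the category in \cite{MS2} with birooted finite simply connected immersed complexes. Section 7 removes the scale for manifolds and finite complexes. By Corollary \ref{manifold}, an immersion of a compact connected manifold corresponds to a finitely generated closed inverse submonoid of $L(X,x)$ itself, and a single curve suffices if the manifold is simply connected.

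Several of the ideas we use have earlier forms. Coset representations of inverse monoids are due to Schein \cite{Sch}. Sections 4 and 6 are topological counterparts of constructions of Stallings \cite{St}, Munn \cite{Mu} and Stephen \cite{Ste}; Po\'enaru \cite{Po} studied folding for simplicial maps. Open covers serve as scales in Spanier's treatment of covering spaces \cite{Sp}, and topologies generated by components of preimages go back to Fox \cite{Fo}. The repeated insertion of small backtracking loops in Section 7 resembles a construction of Brazas, Conner, Fabel and Kent \cite{BCFK}.

\section{Preliminaries}

\subsection{Inverse categories and their actions}

We refer to \cite{La} for inverse monoids and follow the notation of \cite{MS2}. A morphism $p$ goes from $\alpha(p)$ to $\omega(p)$, and composition is from left to right. A category is \emph{inverse} if each morphism $p$ has a unique $p^{-1}$ with $pp^{-1}p=p$ and $p^{-1}pp^{-1}=p^{-1}$. The morphisms from an object $x$ to itself then form an inverse monoid, the \emph{loop monoid} at $x$. The natural partial order is given by $p\leq q$ if $p=pp^{-1}q$. It is compatible with products and inverses, and deleting an idempotent factor from a product can only increase it.

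An element of an inverse monoid is trivial in the greatest group image if and only if it lies above an idempotent. The greatest group image of a loop monoid is the vertex group of the greatest groupoid image of the category \cite[Proposition 2.3]{MS2}.

An inverse submonoid is \emph{closed} if it is closed upwards. In this paper, \emph{generated} always means generated as a closed inverse submonoid. Thus $S$ generates the set of elements lying above some product of elements of $S\cup S^{-1}$. An idempotent $e$ generates $e^\omega=\{m: m\geq e\}$. Closed inverse submonoids $H,H'$ are \emph{conjugate} if $mH'm^{-1}\subseteq H$ and $m^{-1}Hm\subseteq H'$ for some $m$.

\begin{Lem}\label{principal}
A closed inverse submonoid $H$ has the form $e^\omega$ with $e$ idempotent if and only if it is finitely generated and its greatest group image is trivial.
\end{Lem}

\begin{proof}
The element $e$ generates $e^\omega$ and is a zero of it. Conversely, suppose each of finitely many generators of $H$ lies above an idempotent of $H$. The product of these idempotents belongs to $H$ and lies below every element of $H$.
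\end{proof}

An \emph{action} of an inverse category with object set $X$ consists of a map of sets $f\colon Z\to X$ and, for each morphism $p$, a partial injection $z\mapsto z\cdot p$ from $f^{-1}(\alpha(p))$ to $f^{-1}(\omega(p))$. We require that identities act identically and that $pq$ acts as the composite of $p$ and $q$. Then $p^{-1}$ acts as the inverse of $p$. If $p\leq q$ and $z\cdot p$ is defined, then $z\cdot q=z\cdot p$. In particular $\Stab(z)$ is a closed inverse submonoid of the loop monoid at $f(z)$. The following is Schein's theory \cite{Sch}, stated for categories.

\begin{Prop}\label{schein}
Let $L$ be the loop monoid of an inverse category at $x$.
\begin{enumerate}
\item Every closed inverse submonoid $H$ of $L$ is the stabilizer of a point $z_H$ in a transitive action on a set $Z_H$.
\item Let $z\in Z$ and $z'\in Z'$ be points over $x$ in two actions, with $Z$ transitive. If $\Stab(z)\subseteq\Stab(z')$, then $g(z\cdot p)=z'\cdot p$ defines a map $g\colon Z\to Z'$ over $X$, and $g(w\cdot q)=g(w)\cdot q$ whenever $w\cdot q$ is defined.
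\item The conjugates of $H$ in $L$ are the stabilizers of the points of $Z_H$ over $x$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) On the morphisms $p$ with $\alpha(p)=x$ and $pp^{-1}\in H$, the condition $pq^{-1}\in H$ is an equivalence relation, because $H$ is closed. Let $Z_H$ be the set of classes, with $[p]$ lying over $\omega(p)$. Put $[p]\cdot r=[pr]$ when $prr^{-1}p^{-1}\in H$. If this holds and $[q]=[p]$, then $m=prr^{-1}q^{-1}\geq (prr^{-1}p^{-1})(pq^{-1})$ lies in $H$, and so does $qrr^{-1}q^{-1}\geq m^{-1}m$. Thus the action is well defined. It is transitive, and $z_H=[1_x]$ has stabilizer $H$.

(2) The point $z\cdot p$ is defined if and only if $pp^{-1}\in\Stab(z)$, and $z\cdot p=z\cdot q$ if and only if $pq^{-1}\in\Stab(z)$. The same holds for $z'$, so $g$ is well defined. The last claim follows from its formula.

(3) If $m\in L$ and $z=z_H\cdot m$, then $m$ conjugates $\Stab(z)$ to $H$. Conversely, suppose $mH'm^{-1}\subseteq H$ and $m^{-1}Hm\subseteq H'$. Then $z=z_H\cdot m$ is defined and fixed by $H'$. Each $n\in\Stab(z)$ lies above $m^{-1}(mnm^{-1})m\in H'$, so $\Stab(z)=H'$.
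\end{proof}

\subsection{Paths and Peano continua}

\emph{All spaces are assumed to be regular and Hausdorff.} A \emph{path} is a continuous map $p\colon[0,l]\to X$ with $l\geq0$. We write $\im p$ for its image and $p^{-1}$ for its reverse. Under concatenation the paths form a category $P(X)$, whose identities are the paths of length $0$.

A \emph{Peano continuum} is a compact, connected, locally connected metrizable space. Compact connected manifolds and finite connected $CW$-complexes are examples. We use two classical facts; see \cite[Chapter VIII]{Na} and \cite{Wh}.

\begin{itemize}
\item[(P1)] A Hausdorff space is a Peano continuum if and only if it is the image of a path (the Hahn--Mazurkiewicz theorem). Such a space is locally path-connected, and any two of its points are joined by a path whose image is the whole space.
\item[(P2)] In a locally compact, locally connected metrizable space, every point has arbitrarily small neighborhoods that are Peano continua.
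\end{itemize}

A \emph{$\sigma$-Peano space} is the union of an increasing sequence of Peano continua, with the direct limit topology. Such a space is normal and locally path-connected, and each compact subset lies in a term of the sequence. It is a quotient of a disjoint union of intervals, so a map out of it is continuous as soon as it takes paths to paths. Countable connected $CW$-complexes are examples.

\subsection{Immersions}

Locally injective maps are understood to be continuous. Every immersion is locally injective, and the converse holds when the domain is locally compact. A \emph{connected immersion} is one whose domain is connected and locally path-connected. An \emph{isomorphism} of maps into $X$ is a homeomorphism of the domains over $X$.

\begin{Def}
Let $\U$ be an open cover of $X$. A locally injective map $f\colon Y\to X$ has \emph{scale} $\U$ if it is injective on each path component of $f^{-1}(U)$, for every $U\in\U$.
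\end{Def}

Equivalently, every path in $Y$ that lies over a loop in a member of $\U$ is itself a loop. This property passes to subspaces of $Y$ and to refinements of $\U$.

\begin{Lem}\label{basic}
Let $f\colon Y\to X$ be locally injective.
\begin{enumerate}
\item A path in $X$ has at most one lift with a given initial point.
\item If $Y$ is compact, then $f$ has scale $\U$ for some $\U$.
\item If $f$ is a connected immersion, then the path components of the sets $f^{-1}(U)$, with $U\subseteq X$ open, form a basis of $Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The set on which two lifts agree is both open and closed.

(2) The fiber over a point $x$ is finite. Surround its points by disjoint open sets $V_i$ on which $f$ is injective. Then $U=X\setminus f(Y\setminus\bigcup V_i)$ is an open neighborhood of $x$, and each path component of $f^{-1}(U)$ lies in one $V_i$.

(3) These path components are open. Let $V$ be an open neighborhood of $y$, small enough to be embedded by $f$. Choose a closed neighborhood $W\subseteq V$ of $y$, and an open $U\subseteq X$ with $V\cap f^{-1}(U)=\operatorname{int}W$. Then $\operatorname{int}W=W\cap f^{-1}(U)$ is open and closed in $f^{-1}(U)$. So it contains the path component of $y$.
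\end{proof}

\section{The loop monoid of a space}

\begin{Def}
Let $\U$ be an open cover of $X$. Let $\sim_\U$ be the congruence on $P(X)$ generated by the relations
\begin{itemize}
\item[(R1)] $p\sim pp^{-1}p$;
\item[(R2)] $pp^{-1}qq^{-1}\sim qq^{-1}pp^{-1}$ whenever $\alpha(p)=\alpha(q)$;
\item[(R3)] $p\sim q$ whenever $\alpha(p)=\alpha(q)$, $\omega(p)=\omega(q)$, and $\im p=\im q$ is contained in a member of $\U$.
\end{itemize}
Put $\IC_\U(X)=P(X)/{\sim_\U}$. Let $\IC(X)$ be the quotient of $P(X)$ by the intersection of all the congruences $\sim_\U$. The loop monoids of these categories at $x$ are denoted by $L_\U(X,x)$ and $L(X,x)$.
\end{Def}

The relations are invariant under reversal, and (R1) and (R2) are the identities defining inverse categories. So $\IC_\U(X)$ and $\IC(X)$ are inverse categories. We use the same letter for a path and its class. An equality or inequality holds in $\IC(X)$ if and only if it holds in every $\IC_\U(X)$. Subdividing and applying (R3) shows that reparametrization does not change the class of a path. A continuous map $g\colon Y\to X$ induces functors $\IC_{g^{-1}\U}(Y)\to\IC_\U(X)$ for all $\U$, and hence a functor $\IC(Y)\to\IC(X)$.

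\begin{Lem}\label{small}
Let $w$ be a path in a member of $\U$, and let $q$ be a path with the same endpoints such that $\im q\subseteq\im w$. Then $w\leq q$ in $\IC_\U(X)$. In particular, every loop in a member of $\U$ is idempotent.
\end{Lem}

\begin{proof}
By (R3) we have $w=ww^{-1}q$. If $w$ is a loop, take $q$ of length $0$.
\end{proof}

Given a locally injective map $f\colon Y\to X$, let $y\cdot p$ be the endpoint of the lift of $p$ starting at $y$, whenever this lift exists.

\begin{Prop}\label{action}
This defines an action of $\IC(X)$ on $Y$. If $f$ has scale $\U$, it defines an action of $\IC_\U(X)$.
\end{Prop}

\begin{proof}
By Lemma \ref{basic}(1), paths act by partial injections, compatibly with concatenation and reversal. So (R1) and (R2) are respected. Suppose $f$ has scale $\U$, the paths $p,q$ are as in (R3), and $p$ has a lift $\tilde p$. Then $f$ is injective on the compact set $\im\tilde p$, and maps it homeomorphically onto $\im p=\im q$. Hence $q$ has a lift with the same image and endpoints as $\tilde p$. This proves the second statement.

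For the first, suppose $p=q$ in $\IC(X)$ and $p$ has a lift $\tilde p$. By Lemma \ref{basic}(2), the restriction of $f$ to $\im\tilde p$ has some scale $\U$. Since $p\sim_\U q$, the path $q$ lifts to $\im\tilde p$ with the same endpoints.
\end{proof}

For $y\in Y$ over $x$, we write $H(Y,y)$ for its stabilizer in $L(X,x)$. It consists of the images of the loops of $Y$ at $y$. If $f$ has scale $\U$, we write $H_\U(Y,y)$ for the stabilizer in $L_\U(X,x)$. Then $H(Y,y)$ is the full preimage of $H_\U(Y,y)$.

\begin{Prop}\label{faithful}
If $f\colon Y\to X$ has scale $\U$, then it induces an isomorphism $L_{f^{-1}\U}(Y,y)\to H_\U(Y,y)$.
\end{Prop}

\begin{proof}
Only injectivity needs proof. Let $r$ be a loop at $y$, and change a factor of $f(r)$ by one defining relation. The new path has a lift at $y$ which differs from $r$ by a relation of the same type. This follows from uniqueness of lifts for (R1) and (R2), and from the preceding proof for (R3). So a chain of such changes from $f(r)$ to $f(r')$ lifts to a chain from $r$ to $r'$.
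\end{proof}

Following \cite{Sp}, let $\pi(\U,x)$ be the normal subgroup of $\pi_1(X,x)$ generated by the loops $crc^{-1}$, where $r$ is a loop in a member of $\U$.

\begin{Prop}\label{group}
The greatest group image of $L_\U(X,x)$ is $\pi_1(X,x)/\pi(\U,x)$.
\end{Prop}

\begin{proof}
Let $\Pi$ be the fundamental groupoid of $X$ modulo the loops lying in members of $\U$. The relations (R1)--(R3) hold in $\Pi$. Conversely, in any groupoid image of $\IC_\U(X)$ these loops are trivial, by Lemma \ref{small}. So two paths with the same endpoints in one member of $\U$ become equal there. Subdividing a homotopy into small squares shows that homotopic paths become equal as well. Thus $\Pi$ is the greatest groupoid image, and we pass to vertex groups.
\end{proof}

\section{Folding}

The next lemma produces a space out of an abstract action. It takes the place of Stallings folding.

\begin{Lem}\label{fold}
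Let $\IC_\U(X)$ act on a set $Z$, with structure map $f\colon Z\to X$. Let $p\colon[0,l]\to X$ be a path such that $z\cdot p$ is defined. Put $\gamma(t)=z\cdot p|_{[0,t]}$, and give $K=\gamma([0,l])$ the quotient topology. Then:
\begin{enumerate}
\item $K$ is a Peano continuum, and $f\colon K\to X$ is an immersion of scale $\U$;
\item if $r$ is any path in $K$ from $a$ to $b$, then $a\cdot f(r)=b$ in $Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $U\in\U$, call closed intervals $I_1,\dots,I_k\subseteq p^{-1}(U)$ a \emph{$U$-chain} if the intersection graph of the sets $\gamma(I_j)$ is connected. We claim:
\begin{itemize}
\item[$(*)$] If $I_1,\dots,I_k$ is a $U$-chain, $a,b\in\bigcup\gamma(I_j)$, and $q$ is a path from $f(a)$ to $f(b)$ in $\bigcup p(I_j)$, then $a\cdot q=b$. In particular, $f(a)=f(b)$ implies $a=b$.
\end{itemize}
Indeed, for $s,t\in I_j$, the portion of $p$ from $s$ to $t$, read forwards or backwards, sends $\gamma(s)$ to $\gamma(t)$. Since the intersection graph is connected, we can concatenate such portions to get a path $w$ that traverses every $I_j$ completely and satisfies $a\cdot w=b$. Its image is $\bigcup p(I_j)\subseteq U$. Lemma \ref{small} gives $w\leq q$, and $(*)$ follows.

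We show next that $K$ is Hausdorff. Suppose $s_n\to s$, $t_n\to t$ and $\gamma(s_n)=\gamma(t_n)$. Then $p(s)=p(t)$; choose $U\in\U$ containing this point. For large $n$, the interval between $s_n$ and $s$ and the interval between $t_n$ and $t$ form a $U$-chain. By $(*)$ we get $\gamma(s)=\gamma(t)$. So $K$ is the quotient of $[0,l]$ by a closed equivalence relation, and is therefore compact Hausdorff. By (P1) it is a Peano continuum. The map $f$ is continuous on $K$ because $f\circ\gamma=p$.

Now let $r$ be a path in $K$ from $a$ to $b$ such that $f(r)$ lies in some $U\in\U$. Cover the compact set $\gamma^{-1}(\im r)$ by finitely many closed intervals $I_j\subseteq p^{-1}(U)$, each of which meets it. The closed sets $\gamma(I_j)$ cover the connected set $\im r$, and each of them meets it. So the $I_j$ form a $U$-chain. By $(*)$ we have $a\cdot f(r)=b$, and $a=b$ if $f(a)=f(b)$.

The first conclusion gives (2) after subdividing an arbitrary path. The second says that $f$ is injective on the path components of $K\cap f^{-1}(U)$. These are open in the compact space $K$, which proves (1).
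\end{proof}

In the other direction, compactness gives finite generation, however wild the space is locally.

\begin{Lem}\label{fg}
If $Y$ is a Peano continuum and $f\colon Y\to X$ has scale $\U$, then $H_\U(Y,y)$ is finitely generated.
\end{Lem}

\begin{proof}
By (P2), there are Peano continua $A_1,\dots,A_n\subseteq Y$ whose interiors cover $Y$, with $y\in A_1$. Take them so small that $f(A_i\cup A_j)$ lies in a member of $\U$ whenever $A_i\cap A_j\neq\emptyset$. Choose $a_i\in A_i$ and paths $c_i$ from $y$ to $a_i$, with $a_1=y$ and $c_1$ of length $0$. Whenever $A_i\cap A_j\neq\emptyset$, use (P1) to choose a path $d_{ij}$ from $a_i$ to $a_j$ with image $A_i\cup A_j$. We claim that the loops $f(c_id_{ij}c_j^{-1})$ generate $H_\U(Y,y)$.

Let $r$ be a loop at $y$. Write $r=r_1\cdots r_m$ with $\im r_k\subseteq A_{i_k}$, where $r_m$ has length $0$ and $i_m=1$. Put $i_0=1$. Choose paths $u_k$ in $A_{i_k}$ from $\omega(r_k)$ to $a_{i_k}$ for $0<k<m$, and let $u_0,u_m$ be the path of length $0$ at $y$. The path $u_{k-1}^{-1}r_ku_k$ runs from $a_{i_{k-1}}$ to $a_{i_k}$ inside $\im d_{i_{k-1}i_k}$. By Lemma \ref{small},
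\[
f(r)\ \geq\ \prod_{k=1}^m f(u_{k-1}^{-1}r_ku_k)\ \geq\ \prod_{k=1}^m f(d_{i_{k-1}i_k})\ \geq\ \prod_{k=1}^m f(c_{i_{k-1}}d_{i_{k-1}i_k}c_{i_k}^{-1}). \qedhere
\]
\end{proof}

\section{Classification of immersions}

Fix a space $X$ and a point $x\in X$. A \emph{pointed} map into $X$ comes with a point of its domain over $x$. We begin with the lifting criterion.

\begin{Prop}\label{lifting}
Let $f\colon(Y,y)\to(X,x)$ and $f'\colon(Y',y')\to(X,x)$ be locally injective. Assume that both are connected immersions, or that $Y$ is $\sigma$-Peano. There is a continuous map $g\colon(Y,y)\to(Y',y')$ over $X$ if and only if $H(Y,y)\subseteq H(Y',y')$, and it is then unique.
\end{Prop}

\begin{proof}
A continuous map over $X$ takes lifts to lifts, which gives necessity and uniqueness. Conversely, suppose the inclusion holds, and let $g$ be the map of Proposition \ref{schein}(2). If $r$ is a path in $Y$, then $g\circ r$ is the lift of $f(r)$ at $g(\alpha(r))$. So $g$ takes paths to paths, which suffices if $Y$ is $\sigma$-Peano. It also follows that $g$ maps each path component of $f^{-1}(U)$ into a path component of $f'^{-1}(U)$. For connected immersions, continuity then follows from Lemma \ref{basic}(3).
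\end{proof}

We now describe the submonoids that occur. Two closed inverse submonoids of $L(X,v)$ \emph{agree locally} if, for some open $U\ni v$, they contain the same loops lying in $U$. For a closed inverse submonoid $H$ of $L(X,x)$ and a path $p$ from $x$ with $pp^{-1}\in H$, put
\[
H_p=\{r\in L(X,\omega(p)): prp^{-1}\in H\}=\Stab(z_H\cdot p).
\]
For a subspace $A\ni v$ of $X$, note that $H(A,v)$ consists of the loops at $v$ lying in $A$.

\begin{Def}
We call $H$ \emph{locally spatial} if each $H_p$ agrees locally with $H(A,\omega(p))$ for some locally path-connected subspace $A\subseteq X$ containing $\omega(p)$.
\end{Def}

\begin{Thm}\label{main}
For any space $X$, the assignment $(Y,y)\mapsto H(Y,y)$ is a bijection from the isomorphism classes of pointed connected immersions into $(X,x)$ to the locally spatial closed inverse submonoids of $L(X,x)$.
\end{Thm}

\begin{proof}
Let $f\colon Y\to X$ be a connected immersion and $z\in Y$. By Lemma \ref{basic}(3), there is an open $U$ such that $f$ embeds the path component $B$ of $z$ in $f^{-1}(U)$. A loop at $f(z)$ in $U$ fixes $z$ if and only if it lies in $A=f(B)$. Hence $H(Y,y)$ is locally spatial. The assignment is injective by Proposition \ref{lifting}.

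Now let $H$ be locally spatial. Put $Y=Z_H$, with its map $f\colon Y\to X$. For $z\in Y$ and an open $U\ni f(z)$, let
\[
B(z,U)=\{z\cdot q: \im q\subseteq U\}.
\]
For fixed $U$ these sets partition $f^{-1}(U)$, and $B(z,U\cap V)\subseteq B(z,U)\cap B(z,V)$. So they form a basis of a topology on $Y$ for which $f$ is continuous.

Fix $z\in Y$. Choose an open $U$ and a locally path-connected $A\subseteq U$ containing $f(z)$, such that a loop at $f(z)$ in $U$ fixes $z$ exactly when it lies in $A$. We may take $A$ path-connected. Let $q$ be a path in $U$ starting at $f(z)$. Then $z\cdot q$ is defined if and only if $qq^{-1}$ fixes $z$, that is, if and only if $q$ lies in $A$. If $q,q'$ lie in $A$ and end at the same point, then $qq'^{-1}$ fixes $z$, so $z\cdot q=z\cdot q'$. Therefore $f$ maps $B(z,U)$ bijectively onto $A$. Its inverse $s$ satisfies:
\begin{itemize}
\item[$(\dagger)$] for $a\in A$ and a path $q$ in $U$ starting at $a$, the point $s(a)\cdot q$ is defined if and only if $q$ lies in $A$, and it then equals $s(\omega(q))$.
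\end{itemize}
So for open $V\subseteq U$, the map $f$ carries $B(s(a),V)$ onto the path component of $a$ in $A\cap V$. These path components form a basis of $A$. Hence $f\colon B(z,U)\to A$ is a homeomorphism. Call $B(z,U)$ a \emph{chart} at $z$.

The charts show that $Y$ is locally path-connected and that $f$ is an immersion. Points with different images are separated by preimages of open sets. If $z'\neq z$ has the same image as $z$, then $B(z',U)$ is disjoint from the chart $B(z,U)$. So $Y$ is Hausdorff. It is regular, since the closure of $B(z,V)$ lies in $B(z,W)$ whenever $\overline V\subseteq W$.

It remains to check that the given action on $Y$ is the action by lifting. If $z\cdot q$ is defined, then $t\mapsto z\cdot q|_{[0,t]}$ is a continuous lift of $q$, because by $(\dagger)$ it has the form $s\circ q$ near each $t$. Conversely, any path $r$ in $Y$ is a product of paths lying in charts, and $(\dagger)$ gives $\alpha(r)\cdot f(r)=\omega(r)$. Thus the two actions agree. It follows that $Y$ is path-connected and $H(Y,z_H)=H$.
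\end{proof}

\begin{Thm}\label{conjugate}
The isomorphism classes of connected immersions into $X$ whose image contains $x$ are in bijection with the conjugacy classes of locally spatial closed inverse submonoids of $L(X,x)$.
\end{Thm}

\begin{proof}
By Proposition \ref{schein}, as $y$ runs through the fiber over $x$, the submonoid $H(Y,y)$ runs through one full conjugacy class. Now apply Theorem \ref{main}.
\end{proof}

At a fixed scale, folding lets us drop the local condition.

\begin{Thm}\label{compact}
Let $\U$ be an open cover of $X$. The assignment $(Y,y)\mapsto H_\U(Y,y)$ gives bijections
\begin{enumerate}
\item from the isomorphism classes of pointed immersions of scale $\U$ of Peano continua to the finitely generated closed inverse submonoids of $L_\U(X,x)$;
\item from the isomorphism classes of pointed locally injective maps of scale $\U$ of $\sigma$-Peano spaces to the countably generated closed inverse submonoids of $L_\U(X,x)$.
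\end{enumerate}
\end{Thm}

\begin{proof}
Lemma \ref{fg} gives finite generation in (1). It gives countable generation in (2), since each loop lies in one of countably many Peano continua. Both assignments are injective by Proposition \ref{lifting}.

Let $H$ be generated by loops $h_1,h_2,\dots$, and consider the action of $\IC_\U(X)$ on $Z_H$. Apply Lemma \ref{fold} to $z_H$ and $h_1\cdots h_n$ to obtain a Peano continuum $K_n\subseteq Z_H$. The path $\gamma$ of that lemma is a lift of $h_1\cdots h_n$ which returns to $z_H$ after each factor. Together with Lemma \ref{fold}(2), this gives
\[
\{h_1,\dots,h_n\}\subseteq H_\U(K_n,z_H)\subseteq H.
\]
If there are just $n$ generators, then $H_\U(K_n,z_H)=H$, which proves (1). In general, the inclusion $K_n\subseteq K_{n+1}$ is a continuous injection of compact spaces, hence an embedding. Let $Y$ be the direct limit. Each path in $Y$ lies in some $K_n$. Hence the map $Y\to X$ is injective on the path components of the preimages of members of $\U$, which are open, and $H_\U(Y,z_H)=H$.
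\end{proof}

Say that a closed inverse submonoid of $L(X,x)$ has \emph{finite type} if it is the full preimage of a finitely generated closed inverse submonoid of some $L_\U(X,x)$.

\begin{Cor}\label{finitetype}
Let $H$ be a closed inverse submonoid of $L(X,x)$.
\begin{enumerate}
\item $H$ comes from an immersion of a Peano continuum if and only if it has finite type.
\item $H$ comes from a connected immersion with locally compact, locally metrizable domain if and only if each $H_p$ agrees locally with a submonoid of finite type.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) follows from Theorem \ref{compact} and Lemma \ref{basic}(2).

For (2), suppose $Y$ is such a domain. Each $z\in Y$ has a neighborhood $K$ which is a Peano continuum, by (P2). By Lemma \ref{basic}(3), $H(Y,z)$ agrees locally with $H(K,z)$. Conversely, submonoids of finite type are locally spatial by (1), so the condition implies that $H$ is locally spatial. In the proof of Theorem \ref{main}, the space $B(z,U)$ depends only on which loops in $U$ fix $z$. So for small $U$ it is homeomorphic to an open subset of a Peano continuum.
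\end{proof}

The scale cannot be omitted from Theorem \ref{compact}.

\begin{Ex}\label{earring}
Let $\ell_1,\ell_2,\dots$ be the circles of the Hawaiian earring in $\mathbb R^2$, as loops at the origin. Let $p$ be the infinite concatenation $\ell_1\ell_1^{-1}\ell_2\ell_2^{-1}\cdots$, and put $e=pp^{-1}\in L(\mathbb R^2,0)$. Then $\ell_n\ell_n^{-1}\geq e$ for all $n$. Detaching the terminal end of $\ell_n$ from the earring gives an immersed Peano continuum to which $p$ lifts, but in which the lift of $\ell_n$ is not closed. So $\ell_n\not\geq e$ for all $n$, and $e^\omega$ is not locally spatial. There is also no universal immersion along which $p$ lifts, since each such immersion closes up all but finitely many $\ell_n$.
\end{Ex}

\section{Munn continua}

Munn \cite{Mu} identified the elements of a free inverse monoid with birooted finite trees immersed in a bouquet of circles. We now give the corresponding description for an arbitrary space.

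\begin{Def}
A \emph{Munn continuum} of scale $\U$ is a Peano continuum $K$ with an immersion $f\colon K\to X$ of scale $\U$ and two roots $a,b\in K$, such that $\pi_1(K,a)=\pi(f^{-1}\U,a)$.
\end{Def}

For a morphism $p$ of $\IC_\U(X)$, Theorem \ref{compact} provides a unique pointed immersed Peano continuum $(K,a)$ with $H_\U(K,a)=(pp^{-1})^\omega$. Put $M_\U(p)=(K,a,a\cdot p)$.

\begin{Thm}\label{munn}
The map $p\mapsto M_\U(p)$ is a bijection from the morphisms of $\IC_\U(X)$ to the isomorphism classes of Munn continua of scale $\U$. Moreover:
\begin{enumerate}
\item $p\leq q$ if and only if $q$ lifts to a path from the first root of $M_\U(p)$ to the second, if and only if there is a root-preserving continuous map $M_\U(q)\to M_\U(p)$ over $X$;
\item inversion interchanges the roots;
\item $M_\U(pq)$ is the universal connected immersion of scale $\U$ receiving a map over $X$ from the wedge formed by joining the second root of $M_\U(p)$ to the first root of $M_\U(q)$. Its roots are the images of the two remaining roots.
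\end{enumerate}
\end{Thm}

\begin{proof}
Let $f\colon(K,a)\to X$ be an immersion of scale $\U$ of a Peano continuum. By Propositions \ref{faithful} and \ref{group}, the greatest group image of $H_\U(K,a)$ is $\pi_1(K,a)/\pi(f^{-1}\U,a)$. By Lemmas \ref{principal} and \ref{fg}, this group is trivial if and only if $H_\U(K,a)=e^\omega$ for an idempotent $e$. In particular $M_\U(p)$ is a Munn continuum.

Conversely, let $(K,a,b)$ be a Munn continuum, with $H_\U(K,a)=e^\omega$. Choose a path $c$ from $a$ to $b$ and put $p=ef(c)$. Since $f(cc^{-1})\geq e$, we have $pp^{-1}=e$. Also $a\cdot p=b$. So $(K,a,b)\cong M_\U(p)$, and the map is onto.

In $M_\U(p)$, we have $a\cdot q=a\cdot p$ if and only if $pq^{-1}\geq pp^{-1}$. This says $pq^{-1}=pp^{-1}$, which is equivalent to $p\leq q$. Thus $p$ is the least morphism carrying the first root to the second, so the map is injective.

By Proposition \ref{lifting}, $M_\U(p)$ has the following universal property. For a connected immersion $Y\to X$ of scale $\U$ and $y,y'\in Y$, there is a map $M_\U(p)\to Y$ over $X$ taking the roots to $y,y'$ if and only if $y\cdot p=y'$, and this map is unique. This gives the rest of (1). It also gives (2) and (3), since $p^{-1}$ acts as the inverse of $p$ and $pq$ acts as the composite.
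\end{proof}

So $\IC(X)$ retains exactly the information about paths that immersions can detect.

\begin{Cor}\label{detect}
Let $p,q$ be paths in $X$. Then $p\leq q$ in $\IC(X)$ if and only if, for every immersion $Y\to X$, we have $y\cdot q=y\cdot p$ whenever $y\cdot p$ is defined. In particular, $p=q$ in $\IC(X)$ if and only if $p$ and $q$ act in the same way on every immersion.
\end{Cor}

\begin{proof}
Necessity is Proposition \ref{action}. For sufficiency, take $Y=M_\U(p)$ for each $\U$ and apply Theorem \ref{munn}(1).
\end{proof}

The same argument describes the category about which Meakin and Szak\'acs asked. Let $\comp$ be a connected finite-dimensional $\Delta$-complex. Write $\IC^\Delta(\comp)$ for the inverse category of generalized paths defined by a presentation in \cite[Section 3]{MS2}. By a \emph{$\Delta$-immersion} we mean a locally injective $\Delta$-map. We use two results of that paper. First, taking the stabilizer for the lifting of generalized paths is a bijection from the isomorphism classes of pointed connected $\Delta$-immersions $(\compb,a)\to(\comp,v)$ to the closed inverse submonoids $H$ of the loop monoid at $v$ \cite[Theorem 6.5]{MS2}. Second, $H$ is isomorphic to the loop monoid of $\compb$, whose greatest group image is $\pi_1(\compb,a)$ \cite[Propositions 3.2 and 5.8]{MS2}.

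\begin{Thm}\label{delta}
The morphisms of $\IC^\Delta(\comp)$ are in bijection with the isomorphism classes of $\Delta$-immersions $\compb\to\comp$, where $\compb$ is a finite simply connected $\Delta$-complex with two root vertices. The order, inverses and products are described as in Theorem \ref{munn}, with $\Delta$-immersions in place of immersions of scale $\U$.
\end{Thm}

\begin{proof}
We claim that $\compb$ is finite if and only if $H$ is finitely generated. Choose an edge path $c_w$ from $a$ to each vertex $w$ of $\compb$, with $c_a$ empty. Every closed generalized path at $a$ lies above a product of the loops $c_{\alpha(D)}Dc_{\omega(D)}^{-1}$ and their inverses, where $D$ runs through the cells of positive dimension. This proves one direction. Conversely, the lifts of finitely many generators of $H$ lie in a finite connected subcomplex $\compb'\ni a$. The submonoid of $(\compb',a)$ is then $H$, so $\compb\cong\compb'$.

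By Lemma \ref{principal}, $\compb$ is therefore finite and simply connected exactly when $H=e^\omega$ for an idempotent $e$. The rest of the proof of Theorem \ref{munn} now applies with generalized paths. For the lifting criterion, use the map on vertices given by Proposition \ref{schein}(2), and send each cell to the unique cell with the same image in $\comp$ and the corresponding root. This respects faces, since the root of a face is reached from the root of the cell along at most one edge of that cell.
\end{proof}

When $\comp$ is a bouquet of circles, this is Munn's theorem.

\section{Immersions of compact manifolds}

In this section $Y$ is a Peano continuum with a fixed metric, and we assume that it is \emph{locally simply connected}: each neighborhood $W$ of a point contains a neighborhood whose loops are null-homotopic in $W$. This holds for compact manifolds and finite $CW$-complexes. We show that one finite set of loops generates at all scales simultaneously.

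Let $\U_\eps$ be the cover of $Y$ by the open sets of diameter less than $\eps$. An immersion $Z\to Y$ has \emph{scale $\eps$} if it has scale $\U_\eps$, that is, if every path in $Z$ over a loop of diameter less than $\eps$ is closed.

\begin{Lem}\label{thick}
There is an $\eps>0$ such that, for every path $p$ in $Y$, there is a path $p^*$ with the same endpoints and the following property. If $Z\to Y$ is any immersion and $z\cdot p^*$ is defined, then $z\cdot p=z\cdot p^*$, and at each point of this lift of $p$, every loop of diameter less than $\eps$ lifts to a loop.
\end{Lem}

\begin{proof}
By (P2), local simple connectivity and compactness, there are numbers $0<\eps_n\leq2^{-n}$, for $n\geq0$, with the following property. Each open ball of radius $2\eps_n$ lies in a Peano continuum $D$ whose loops are null-homotopic in a Peano continuum $D'\supseteq D$ of diameter less than $2^{-n}$. Put $\eps=\eps_0$.

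Fix $v\in Y$ and $n$, take $D,D'$ for the ball about $v$, and work at scale $\eps_{n+1}$. By Lemma \ref{fg}, the submonoid of loops of $D$ at $v$ is finitely generated. By Proposition \ref{group} applied to $D'$, each generator lies above an idempotent represented by a loop in $D'$. Let $u_{v,n}$ be the product of these loops. It has diameter less than $2^{-n}$, and:
\begin{itemize}
\item[$(\ddagger)$] if $u_{v,n}$ lifts at a point $w$ of an immersion of scale $\eps_{n+1}$, then every loop at $v$ in the ball of radius $2\eps_n$ about $v$ fixes $w$.
\end{itemize}

We may assume that $p_0=p$ has positive length. Given $p_n$, divide it into finitely many pieces of diameter less than $\eps_n$. Obtain $p_{n+1}$ by inserting $u_{v,n}u_{v,n}^{-1}$ in front of each piece, where $v$ is the initial point of the piece. Let $I_n$ be the domain of $p_n$, and let $\tau_n\colon I_{n+1}\to I_n$ collapse the inserted intervals. An inverse limit of a sequence of arcs under monotone surjections is an arc \cite{Ca}. So we may identify the inverse limit of the $I_n$ with an interval $I$, with monotone projections $\theta_n\colon I\to I_n$.

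The distance between $p_{n+1}$ and $p_n\circ\tau_n$ is less than $2^{-n}$. Hence the paths $p_n\circ\theta_n$ converge uniformly to a path $p^*$. On each fiber $\theta_n^{-1}(t)$, the path $p^*$ has diameter at most $2^{2-n}$. At both ends of this fiber it takes the value $p_n(t)$, since $p_{k+1}$ agrees with $p_k\circ\tau_k$ at the ends of the fibers of $\tau_k$.

Suppose $p^*$ has a lift $\tilde p$ at $z$. By Lemma \ref{basic}(2), $\im\tilde p$ has some scale $\delta>0$. Choose $n\geq1$ with $2^{2-n}<\delta$. Then $\tilde p$ takes a single value at the two ends of each fiber $\theta_n^{-1}(t)$. These values form a lift of $p_n$. Indeed, they depend continuously on $t$, because the fibers of $t'$ converge to an end of the fiber of $t$ as $t'$ tends to $t$ from either side. Deleting the inserted loops $uu^{-1}$ gives lifts of $p_{n-1},\dots,p_0$, all with the same endpoints as $\tilde p$. Denote the image of the lift of $p_k$ by $Z_k$. Then $Z_0\subseteq\dots\subseteq Z_n\subseteq\im\tilde p$, and $Z_n$ has scale $\eps_n$.

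We proceed by downward induction. Suppose $Z_{k+1}$ has scale $\eps_{k+1}$. Each point of $Z_k$ has the form $w\cdot c$, where $w$ is the start of a lifted piece of $p_k$, lying over $v$ say, and $c$ is an initial segment of that piece. The path $u_{v,k}$ lifts at $w$ within $Z_{k+1}$. If $r$ is a loop at $\omega(c)$ of diameter less than $\eps_k$, then $crc^{-1}$ lies in the ball of radius $2\eps_k$ about $v$. By $(\ddagger)$ it fixes $w$, so $r$ fixes $w\cdot c$. In particular $Z_k$ has scale $\eps_k$. The case $k=0$ is the assertion of the lemma.
\end{proof}

\begin{Thm}\label{scalefree}
If $Y$ is a locally simply connected Peano continuum, then $L(Y,y)$ is finitely generated as a closed inverse submonoid of itself. If $Y$ is also simply connected, then $L(Y,y)$ has a zero.
\end{Thm}

\begin{proof}
Take $\eps$ from Lemma \ref{thick}. By Lemma \ref{fg}, there are loops $h_1,\dots,h_k$ generating $L_{\U_\eps}(Y,y)$. Let $r$ be any loop at $y$. At scale $\eps$ it lies above a product $m$ of the loops $h_i^{\pm1}$. Let $m^*$ be the corresponding product of the loops $(h_i^*)^{\pm1}$.

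Suppose $z\cdot m^*$ is defined in some immersion $Z\to Y$. Apply Lemma \ref{thick} to each factor. It shows that $m$ lifts at $z$ with the same endpoint, and that the image of this lift has scale $\eps$. Since $m\leq r$ at that scale, $z\cdot r=z\cdot m^*$. By Corollary \ref{detect}, $m^*\leq r$ in $L(Y,y)$. So $h_1^*,\dots,h_k^*$ generate $L(Y,y)$.

If $Y$ is simply connected, then $L_{\U_\eps}(Y,y)=e^\omega$ for some idempotent $e$, by Lemma \ref{principal} and Proposition \ref{group}. We may then take $m=e$ for every $r$. So $e^*$ is the least element of $L(Y,y)$, and hence a zero.
\end{proof}

\begin{Cor}\label{manifold}
Let $f\colon(Y,y)\to(X,x)$ be an immersion of a compact connected manifold, or of a finite connected $CW$-complex, into any space $X$. Then $H(Y,y)$ is a finitely generated closed inverse submonoid of $L(X,x)$. If $Y$ is simply connected, there is a single path in $X$ such that $f$ is the universal pointed connected immersion along which this path lifts.
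\end{Cor}

\begin{proof}
The monoid $H(Y,y)$ is the image of $L(Y,y)$. Apply Theorem \ref{scalefree} and Proposition \ref{lifting}.
\end{proof}

A continuous map whose composite with a smooth immersion is smooth is itself smooth. So for smooth immersions of connected manifolds, the conjugacy class of $H(Y,y)$ determines $f$ up to diffeomorphism of the domain.

\section{Closing remarks}

We finish by recovering the fundamental group and the covering maps.

\begin{Prop}
If $X$ is locally path-connected and semilocally simply connected, then the greatest group image of $L(X,x)$ is $\pi_1(X,x)$.
\end{Prop}

\begin{proof}
There is a cover $\U$ with $\pi(\U,x)=1$, so $L(X,x)$ maps onto $\pi_1(X,x)$ by Proposition \ref{group}. A null-homotopic loop is the image of a loop in the disc under a continuous map. It therefore lies above the image of the zero given by Theorem \ref{scalefree}, and is trivial in every group image.
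\end{proof}

\begin{Prop}
Let $X$ be connected and locally path-connected. A connected immersion $f\colon(Y,y)\to(X,x)$ is a covering map if and only if it has some scale and $H(Y,y)$ contains all idempotents of $L(X,x)$.
\end{Prop}

\begin{proof}
A covering map lifts all paths, and the evenly covered open sets form a scale. Conversely, the condition on idempotents says that every path from $x$ lifts at $y$. Then every path lifts at every point over its origin. So $f$ maps each path component of $f^{-1}(V)$ onto a path component of $V$, and is open by Lemma \ref{basic}(3). Refine the scale so that its members are path-connected. They are then evenly covered.
\end{proof}

Our classification is up to homeomorphism of the domain, and says nothing about regular homotopy. It also leaves a natural question open. The monoid $L(X,x)$ contains a different closed inverse submonoid for each Peano subcontinuum of $X$ through $x$, so it is a far finer invariant than the fundamental group. Does the abstract monoid $L(X,x)$ determine a Peano continuum $X$ up to homeomorphism?

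\begin{thebibliography}{99}

\bibitem{BCFK} J. Brazas, G. Conner, P. Fabel and C. Kent, \emph{On $\mathbb R$-trees, homotopies, and covering maps}, preprint, 2024.

\bibitem{Ca} C. E. Capel, \emph{Inverse limit spaces}, Duke Math. J. 21 (1954), 233--245.

\bibitem{Fo} R. H. Fox, \emph{Covering spaces with singularities}, in: Algebraic Geometry and Topology, Princeton University Press, 1957, 243--257.

\bibitem{GM} C. Groothuis and J. Meakin, \emph{Graph immersions, inverse monoids, and deck transformations}, arXiv:1903.07203.

\bibitem{La} M. V. Lawson, \emph{Inverse Semigroups: The Theory of Partial Symmetries}, World Scientific, 1998.

\bibitem{MM} S. Margolis and J. Meakin, \emph{Free inverse monoids and graph immersions}, Internat. J. Algebra Comput. 3 (1993), 79--99.

\bibitem{MS1} J. Meakin and N. Szak\'acs, \emph{Inverse monoids and immersions of $2$-complexes}, Internat. J. Algebra Comput. 25 (2015), 301--323.

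\bibitem{MS2} J. Meakin and N. Szak\'acs, \emph{Inverse monoids and immersions of $\Delta$-complexes}, arXiv:1709.03887.

\bibitem{Mu} W. D. Munn, \emph{Free inverse semigroups}, Proc. London Math. Soc. (3) 29 (1974), 385--404.

\bibitem{Na} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Po} V. Po\'enaru, \emph{On the equivalence relation forced by the singularities of a nondegenerate simplicial map}, Duke Math. J. 63 (1991), 421--429.

\bibitem{Sch} B. M. Schein, \emph{Representations of generalized groups} (Russian), Izv. Vyssh. Uchebn. Zaved. Mat. (1962), no. 3, 164--176.

\bibitem{Sp} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{St} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem{Ste} J. B. Stephen, \emph{Presentations of inverse monoids}, J. Pure Appl. Algebra 63 (1990), 81--112.

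\bibitem{Wh} G. T. Whyburn, \emph{Analytic Topology}, American Mathematical Society, 1942.

\end{thebibliography}

\end{document}
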